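\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\begin{document}

\begin{center}
\Large\bf Birational rigidity of Fano hypersurfaces\\
with isolated singularities: a proof by resultants
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}

\begin{quote}
\small
A short proof is given of Pukhlikov's theorem on the birational
rigidity and the birational self-maps of a regular hypersurface
$V_M\subset\PP^M$ with isolated singularities. All singular points
of multiplicity $\mu\leq M-3$ are excluded at once by the local
inequality $\mult_xZ>\frac{(\mu+1)^2}{\mu}n^2$ for the
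self-intersection $Z$ of a moving linear system. This inequality
follows from inversion of adjunction and an elementary estimate for
the resultant of two polynomials in one variable. The maximal
singularity is not resolved, and two of the original conditions of
general position are not needed.
\end{quote}
\vspace{0.3cm}

\noindent 0. Introduction\\
\hspace*{1em}0.1. Birational rigidity\\
\hspace*{1em}0.2. Regularity conditions\\
\hspace*{1em}0.3. The main result\\
\hspace*{1em}0.4. Earlier results\\
1. Start of the proof\\
\hspace*{1em}1.1. Maximal singularities\\
\hspace*{1em}1.2. Two estimates for multiplicities\\
\hspace*{1em}1.3. The crucial inequality\\
\hspace*{1em}1.4. The Galois involution\\
2. Maximal singularities over a point\\
\hspace*{1em}2.1. The linear system on the blow up\\
\hspace*{1em}2.2. A general hyperplane section\\
\hspace*{1em}2.3. Proof of Proposition 1\\
3. The technique of resultants\\
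\hspace*{1em}3.1. Polynomials in one variable\\
\hspace*{1em}3.2. Proof of Proposition 3

\section*{Introduction}

\subsection{Birational rigidity}

The ground field is $\CC$. A linear system of positive dimension is
{\it moving} if it has no fixed components. For a moving system
$\Sigma$ on a variety $X$, smooth in codimension one, put
$$
c(\Sigma,X)=\sup\{\,j/i \;:\; i,j\in\ZZ_{>0},\
|iD+jK_X|\neq\emptyset\,\},\qquad D\in\Sigma .
$$
Let $X$ be a $\mathbf{Q}$-factorial terminal Fano variety of Picard
number one. Consider all birational maps
$\chi\colon X\dashrightarrow X'$, with $X'$ smooth in codimension
one, and all moving systems $\Sigma'$ on $X'$. One calls $X$
{\it birationally rigid} if for all such data
\begin{equation}\label{rigid}
c\bigl((\chi\circ\chi^*)^{-1}_*\Sigma',X\bigr)\leq c(\Sigma',X')
\end{equation}
for a suitable $\chi^*\in\Bir X$, and {\it birationally superrigid}
if $\chi^*=\mathrm{id}$ always suffices.

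\subsection{Regularity conditions}

Let $V\subset\PP^M$ be a hypersurface of degree $M\geq5$. In affine
coordinates $z=(z_1,\dots,z_M)$ centred at a point $x\in V$ of
multiplicity $\mu$, its equation is a sum of forms
$$
f=q_\mu+q_{\mu+1}+\dots+q_M,\qquad \deg q_i=i .
$$
Put $k=M-1$ if $\mu=1$, and $k=M$ if $\mu\geq2$.

{\bf Definition 1.} We call $V$ {\it weakly regular} at $x$ if

(R1) $\mu\leq M-2$ and the hypersurface
$\{q_\mu=0\}\subset\PP^{M-1}$ is smooth;

(R2) the forms $q_\mu,\dots,q_k$ make a regular sequence.

A hypersurface which is regular in the sense of [P4, Definitions 1
and 2] is weakly regular. At a singular point, [P4] requires in
addition that $\{q_\mu=0\}$ be itself regular at all its points, and
imposes one more condition when $\mu=3$ or $4$. We use neither
requirement.

From now on $V$ is weakly regular at every point. Let
$\varphi\colon V_0\to V$ be the blow up of $x$. By (R1), $V_0$ is
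smooth along the exceptional divisor
$E=\{q_\mu=0\}\subset\PP^{M-1}$, whose discrepancy is
$$
a=M-1-\mu\geq1 .
$$
So the singularities of $V$ are isolated and terminal. Since
$\dim V\geq4$, the variety $V$ is factorial and $\Pic V=\ZZ H$, where
$H=-K_V$ is the hyperplane class [G, Exp.~XI and XII].

\subsection{The main result}

We prove the main theorem of [P4] under the weaker hypothesis of
Definition~1.

{\bf Theorem.} {\it Let $V=V_M\subset\PP^M$, $M\geq5$, be weakly
regular at every point. Then $V$ is birationally rigid. Moreover:

{\rm (i)} If all points of $V$ have multiplicity at most $M-3$, then
$V$ is birationally superrigid.

{\rm (ii)} Suppose that $x$ is the only point of multiplicity $M-2$.
The projection $V\dashrightarrow\PP^{M-1}$ from $x$ has degree two,
and its Galois involution $\tau$ gives an exact sequence
$$
1\to\Aut V\to\Bir V\to\langle\tau\rangle=\ZZ/2\ZZ\to1 .
$$
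For a general such $V$ one has $\Aut V=\{1\}$ and
$\Bir V=\langle\tau\rangle$.}

For $M\geq6$ the uniqueness of $x$ in (ii) is automatic, because $V$
would have multiplicity at least $M-4$ along the line joining two
such points. The bound $M\geq5$ is that of [P4, Proposition~2]. For
$M=4$, part (i) is the theorem of Iskovskikh and Manin [IM], while
the group in (ii) is larger [P1].

\subsection{Earlier results}

Pukhlikov treated smooth regular hypersurfaces in [P2] and singular
ones in [P4] (we refer to the arXiv version). The proof in [P4]
resolves a maximal singularity by a sequence of blow ups, counts
multiplicities with weights on the graph of the resolution, and
studies cycles of codimension two on $E$. The cases $\mu=2$, $\mu=3$,
$\mu=4$, $\mu\geq5$ and $\mu=M-2$ need different arguments. The first
and the last rely on other papers, and for $\mu=3$, $M\geq7$ the
computation is only outlined.

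The closest later work is [P6], where Pukhlikov proves the inequality
$\mult_xZ>4\mu n^2$ and points out that it simplifies [P4]. For our
hypersurfaces it applies when $\mu\leq M-5$, so the multiplicities
$M-4$, $M-3$ and $M-2$ are not covered. Its proof again counts
multiplicities along the resolution, and it uses a bound for the
multiplicities of cycles of codimension two along surfaces in $E$.

The inequality proved here has a smaller constant, which is just
large enough for the theorem, and it holds for all $\mu\leq M-3$.
Its proof uses one blow up. About cycles of codimension two on $E$
it uses only that a multiplicity does not exceed the degree. The
easier half of the same argument handles $\mu=M-2$. No statement of
[P4] or [P6] is used.

Several ingredients are borrowed. Lemmas 1 and 2 are Pukhlikov's
estimates [P2,\,P4], and the untwisting in Sec.~1.4 follows [P4]; we
include short proofs. Applying inversion of adjunction to a general
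hyperplane section is Corti's idea [C]. In [P6] it is combined with
multiplicity bounds on $E$, as it is here. Projecting the
self-intersection of a linear system to a divisor goes back to [P5]
and to de Fernex, Ein and Musta\c t\u a [dFEM]. That the constant $4$
improves when the multiplicity of the system is small can be seen in
the two-dimensional case of the inequality of Demailly and Pham [DP].
Estimating singular integrals through the roots of Weierstrass
polynomials is an established method, see [PS]. What appears to be
new is the estimate of Lemma~4\,(ii) and its use in proving
Proposition~1\,(ii).

Without (R2), superrigidity is known by other methods for
$\mu\leq2\sqrt M-7$ [dF1], for $\mu\leq M-6$ when $M>250$ [LZ], and
for ordinary double points when $M\geq6$ [dF2]. Local inequalities at
singular points of threefolds are proved in [KOPP,\,CCO].

\section{Start of the proof}

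In this section we deduce the theorem from a local statement,
Proposition~1.

\subsection{Maximal singularities}

Let $\Sigma\subset|nH|$ be a moving linear system, so that
$c(\Sigma,V)=n\geq1$. Take general $D_1,D_2\in\Sigma$ and let
$Z=(D_1\bullet D_2)$ be their intersection cycle. Its degree is
$Mn^2$.

{\bf Definition 2.} An exceptional prime divisor $F$ over $V$, of
discrepancy $a(F,V)$, is a {\it maximal singularity} of $\Sigma$ if
$\ord_F\Sigma>n\,a(F,V)$.

Suppose that $\Sigma=\chi^{-1}_*\Sigma'$ has no maximal singularity.
Take a resolution $\widetilde V\to V$ on which all prime divisors of
$X'$ appear, and let $\widetilde D$ be the strict transform of a
general member of $\Sigma$. Then $|\widetilde D+nK_{\widetilde V}|$
is non-empty. Passing to $X'$, we obtain
\begin{equation}\label{NF}
c(\Sigma,V)=n\leq c(\Sigma',X').
\end{equation}

We quote two classical facts about a maximal singularity whose centre
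$B$ is not contained in $\Sing V$, see [P3]:
\begin{equation}\label{classical}
\mult_B\Sigma>n,\qquad\mbox{and}\qquad
\mult_BZ>4n^2\ \mbox{ if }\operatorname{codim}_VB\geq3 .
\end{equation}

\subsection{Two estimates for multiplicities}

{\bf Lemma 1.} {\it Let $W\subset\PP^N$ be an irreducible
hypersurface, $D$ a divisor cut out on $W$ by a form $G$ of degree
$l$, and $C\subset W\setminus\Sing W$ an irreducible complete curve.
Then $\mult_CD\leq l$.}

{\bf Proof.} We may assume that $W=\{\Phi=0\}$ is not a hyperplane.
Fix a point of $C$, and join it by a line to a point
$w\in W\setminus D$ lying off its tangent hyperplane. This line is
not contained in $W$, so it contains a point $[p]$ with
$\Phi(p)\neq0$.

Write the points of the total space of $\mathcal L=\mathcal O_C(1)$
as pairs $(\zeta,t)$, with $[\zeta]\in C$ and $t\in\CC$, up to a
common factor. Since $\Phi(p)\neq0$, the equation $\Phi(\zeta+tp)=0$
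defines a curve which is finite over $C$, hence complete. It maps to
$W$ by $(\zeta,t)\mapsto[\zeta+tp]$. Let $C^*$ be the normalization
of a component whose image contains $w$. On $C^*$, both $t$ and
$G(\zeta+tp)$ are non-zero sections, of $\mathcal L$ and of
$\mathcal L^{l}$ respectively.

The function $G|_W$ vanishes to order at least $\beta=\mult_CD$ at
every point of $C$. Near a zero of $t$, the points $[\zeta]$ and
$[\zeta+tp]$ of the manifold $W\setminus\Sing W$ are at distance
$O(|t|)$. Taylor's formula gives $G(\zeta+tp)=O(|t|^\beta)$ on $C^*$.
Counting zeros, we get
$l\deg\mathcal L|_{C^*}\geq\beta\deg\mathcal L|_{C^*}$. Q.E.D.

{\bf Lemma 2.} {\it Let $x\in V$, $\mu$ and $k$ be as in Sec.~0.2.
For every effective cycle $Y$ of codimension $j\leq k-\mu$ on $V$,}
$$
\mult_xY\leq\frac{\mu+j}{k}\deg Y .
$$

{\bf Proof.} We use descending induction on $j$, the case $j=k-\mu$
being trivial. Let $j<k-\mu$. We may assume that $Y$ is irreducible
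and contains $x$. Put $f_i=q_\mu+\dots+q_i$.

If $f_\mu,\dots,f_{\mu+j}$ all vanished on $Y$, then so would
$q_\mu,\dots,q_{\mu+j}$ and $f-f_{\mu+j}$. The tangent cone of $Y$ at
$x$ would lie in $\{q_\mu=\dots=q_{\mu+j+1}=0\}\subset\CC^M$. This is
impossible, since by (R2) that set has dimension $M-j-2<\dim Y$.

So some $f_i$ with $i\leq\mu+j$ does not vanish on $Y$. As
$f_i=-q_{i+1}-\dots-q_M$ on $V$, it cuts out on $Y$ a cycle of degree
$i\deg Y$ and of multiplicity at least $(i+1)\mult_xY$ at $x$. By
induction,
$$
\mult_xY\leq\frac{i}{i+1}\cdot\frac{\mu+j+1}{k}\deg Y
\leq\frac{\mu+j}{k}\deg Y .\qquad\mbox{Q.E.D.}
$$

For the cycle $Z$ this gives
\begin{equation}\label{upper}
\mult_xZ\leq\frac{3M}{M-1}\,n^2<4n^2\ \mbox{ if }\mu=1,\qquad
\mult_xZ\leq(\mu+2)\,n^2\ \mbox{ if }\mu\geq2 .
\end{equation}

\subsection{The crucial inequality}

For a point $x\in V$ with exceptional divisor $E$, put
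$\nu=\ord_E\Sigma$.

{\bf Proposition 1.} {\it Let $x$ be the centre of a maximal
singularity of $\Sigma$. Then:

{\rm (i)} $\nu>n$;

{\rm (ii)} if $\mu\leq M-3$, then}
$$
\mult_xZ>\frac{(\mu+1)^2}{\mu}\,n^2=\Bigl(\mu+2+\frac1\mu\Bigr)n^2 .
$$

The proof occupies Sections 2 and 3.

{\bf Proposition 2.} {\it The centre $B$ of any maximal singularity
of $\Sigma$ is a point of multiplicity $M-2$, and $\nu>n$ at this
point.}

{\bf Proof.} Suppose that $B\not\subset\Sing V$. By (\ref{classical})
and Lemma~1, every complete curve in $B$ meets the finite set
$\Sing V$. Hence $\dim B\leq1$, and $B$ has codimension at least~3.
Now (\ref{classical}) contradicts (\ref{upper}) at a general point of
$B$. So $B$ is a singular point, and the claim follows by comparing
Proposition~1 with (\ref{upper}). Q.E.D.

Together with (\ref{NF}), this proves part (i) of the theorem.

\subsection{The Galois involution}

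Let $x$ have multiplicity $M-2$. The projection from $x$ is a
morphism $\pi\colon V_0\to\PP^{M-1}$, given by the class $L=H-E$. Its
fibre over $[z]$ is the subscheme
$$
q_{M-2}(z)\,t_0^2+q_{M-1}(z)\,t_0t_1+q_M(z)\,t_1^2=0
$$
of $\PP^1$. By (R2), $\pi$ is finite of degree two over the
complement of a set of codimension~3, whose preimage has
codimension~2. Since $V_0$ is normal, the Galois involution
$\tau=\tau_x$ is biregular off this preimage. It therefore acts on
$\Pic V_0=\ZZ L\oplus\ZZ E$, and
$$
\tau_*L=L,\qquad E+\tau_*E=\pi^*\pi_*E=(M-2)L .
$$
The strict transform of $\Sigma$ has class $nL-(\nu-n)E$.
Consequently
\begin{equation}\label{untwist}
\tau_*\Sigma\subset|n'H|,\qquad n'=n-(M-2)(\nu-n).
\end{equation}

If $\Sigma=\chi^{-1}_*\Sigma'$ has a maximal singularity, then by
Proposition~2 and (\ref{untwist}) one of the involutions $\tau_x$
decreases the positive integer $n$. After finitely many such steps no
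maximal singularity remains. By (\ref{NF}), the inequality
(\ref{rigid}) holds with $\chi^*$ a product of involutions $\tau_x$.
Thus $V$ is birationally rigid.

Assume now that $x$ is the only point of multiplicity $M-2$, so that
$\chi^*\in\{\mathrm{id},\tau\}$. Take $\chi\in\Bir V$ and
$\Sigma'=|H|$. By (\ref{rigid}), the transform of $|H|$ under
$\chi\circ\chi^*$ is contained in $|H|$, so $\chi\circ\chi^*$ is a
projective automorphism. On the other hand $\tau\notin\Aut V$, since
$\tau_*|H|\subset|(M-1)H|$ by (\ref{untwist}). So $\Aut V$ has index
two in $\Bir V$, which gives the exact sequence.

Finally, an automorphism of
$V=\{z_0^2q_{M-2}+z_0q_{M-1}+q_M=0\}$ is linear and fixes $x$. It has
the form $(z_0,z)\mapsto(\alpha z_0+\ell(z),Az)$, where $A$ preserves
$E$. A general hypersurface of degree at least 3 and dimension at
least 2 has no non-trivial projective automorphisms [MM]. So for
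general $V$ we may take $A=\mathrm{id}$. Comparing the coefficients
of $z_0^2$ and $z_0$ then gives $2\ell q_{M-2}=(\alpha-1)q_{M-1}$,
and (R2) forces $\alpha=1$, $\ell=0$.

The theorem is now reduced to Proposition~1.

\section{Maximal singularities over a point}

\subsection{The linear system on the blow up}

Replace $\Sigma$ by the pencil spanned by $D_1$ and $D_2$. This
changes neither $\nu$ nor $Z$, and a maximal singularity remains
maximal. The upper index $0$ denotes strict transforms on $V_0$.
Write
$$
(D_1^0\bullet D_2^0)=Z^0+Z_E ,
$$
where $Z_E$ is an effective divisor on $E$, and put
$$
m=\mult_xZ=\deg(Z^0\bullet E).
$$
Degrees are taken in $\PP^{M-1}\supset E$. The class $-E|_E$ is the
hyperplane class, and $D_i^0|_E$ is cut out by a form of degree
$\nu$. Intersecting $Z^0+Z_E$ with $E$ therefore gives
\begin{equation}\label{degree}
\mu\nu^2=m-\deg Z_E .
\end{equation}
By Lemma~1 applied to $E$, the closed set
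$$
S=\{\,b\in E\;:\;\mult_b(D_i^0|_E)>\nu\ \mbox{ for }i=1
\mbox{ or }i=2\,\}
$$
contains no curve, so it is finite.

Recall that the pair $(V_0,\frac1n\Sigma^0+\lambda E)$, with
$\lambda\in\mathbf{Q}$ of either sign, is {\it log canonical} at $b$
if
\begin{equation}\label{lc}
\tfrac1n\ord_F\Sigma^0+\lambda\ord_FE\leq a(F,V_0)+1
\end{equation}
for all prime divisors $F$ over $V_0$ whose centre contains $b$.

{\bf Proposition 3.} {\it Let $b\in E\setminus S$.

{\rm (i)} If $\nu\leq n$, then $(V_0,\frac1n\Sigma^0+E)$ is log
canonical at $b$.

{\rm (ii)} Suppose that $m\leq\kappa n^2$ for a number $\kappa>0$
such that
\begin{equation}\label{kappa}
t^2\geq\kappa(t-1)\qquad\mbox{for all }\ 0\leq t\leq\nu/n .
\end{equation}
Then $(V_0,\frac1n\Sigma^0+(\frac\nu n-1)E)$ is log canonical at $b$.}

We prove this in Section 3.

\subsection{A general hyperplane section}

The next lemma allows us to ignore the finite set $S$. It uses
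inversion of adjunction [Ka] in the following form. Let $X\subset V$
be a normal Cartier divisor and $\Delta$ an effective
$\mathbf{Q}$-divisor whose support does not contain $X$. If
$(X,\Delta|_X)$ is log canonical at $x$, then so is $(V,X+\Delta)$.

{\bf Lemma 3.} {\it Suppose that, for some
$\lambda\geq\frac\nu n+1-a$, the pair
$(V_0,\frac1n\Sigma^0+\lambda E)$ is log canonical at every point of
$E\setminus S$. Then $x$ is not the centre of a maximal singularity.}

{\bf Proof.} We may decrease $\lambda$ to $\frac\nu n+1-a$. Take a
general $D\in\Sigma$ and a general hyperplane section $X$ of $V$
through $x$, and put $\Gamma=\frac1nD^0+\lambda E$. Then
\begin{equation}\label{crepant}
K_{V_0}+X^0+\Gamma=\varphi^*\bigl(K_V+X+\tfrac1nD\bigr).
\end{equation}
The divisor $X^0$ is a general member of the free system $|H-E|$, so
it misses $S$. The hypersurface $X$ has isolated singularities and is
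normal.

Since $\frac1n\leq1$, Bertini's theorem on a log resolution of
$\Sigma^0$ and $E$ shows that $(V_0,X^0+\Gamma)$ is log canonical
along $E\setminus S$. By adjunction, $(X^0,\Gamma|_{X^0})$ is log
canonical along the whole of $X^0\cap E$. By (\ref{crepant}), this
means that $(X,\frac1nD|_X)$ is log canonical at $x$. Hence so is
$(V,X+\frac1nD)$. For every $F$ with centre $x$ we conclude that
$$
\tfrac1n\ord_F\Sigma\leq\tfrac1n\ord_FD
\leq a(F,V)+1-\ord_FX\leq a(F,V).\qquad\mbox{Q.E.D.}
$$

\subsection{Proof of Proposition 1}

(i) Suppose that $\nu\leq n$. Since $a\geq1$, Proposition~3\,(i)
allows us to apply Lemma~3 with $\lambda=1$. This is a contradiction.

(ii) Put $\kappa=(\mu+1)^2/\mu$ and suppose that $m\leq\kappa n^2$.
By (\ref{degree}) we have $\mu\nu^2\leq m$, so
$\nu/n\leq1+\frac1\mu$. The condition (\ref{kappa}) now follows from
the identity
$$
t^2-\kappa(t-1)=\Bigl(1+\frac1\mu-t\Bigr)(1+\mu-t).
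$$
Since $a\geq2$, Proposition~3\,(ii) allows us to apply Lemma~3 with
$\lambda=\frac\nu n-1$. This is again a contradiction. Q.E.D.

{\bf Remark.} Proposition~1 is local: its proof uses (R1) at $x$, but
not (R2), the degree of $V$ or the class of $\Sigma$. For $\mu=1$ it
recovers the classical $4n^2$-inequality at a point.

\section{The technique of resultants}

\subsection{Polynomials in one variable}

Let $U=\{u\in\CC:|u|<\frac14\}$ and fix $0<\theta<1$. Integrals are
taken with respect to the Lebesgue measure.

{\bf Lemma 4.} {\it Let $g,g_1,g_2$ be monic polynomials with all
their roots in $U$.

{\rm (i)} If $\deg g\leq l$, where $l>0$, then
$\int_U|g|^{-2\theta/l}\leq\mathrm{const}$.

{\rm (ii)} Suppose that $\deg g_1,\deg g_2\leq\nu$, that their
resultant $R$ is non-zero, and that $\kappa>0$ satisfies
{\rm(\ref{kappa})}. Then
$$
\int_U\max(|g_1|,|g_2|)^{-2\theta/n}\leq
\mathrm{const}\cdot|R|^{-2\theta/(\kappa n^2)} .
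$$
The constants depend only on $\theta$, $l$, $\nu$ and $n$.}

{\bf Proof.} Both claims are trivial if a polynomial involved is
equal to~1. Otherwise let $\delta(u)$ be the distance from $u\in U$
to the nearest root of $g$ in case (i), and of $g_1g_2$ in case (ii).
Then $\delta<\frac12$. Moreover,
$\int_U\delta^{-2\theta}\leq\mathrm{const}$, because
$\delta^{-2\theta}\leq\sum|u-\gamma|^{-2\theta}$, the sum being taken
over the roots $\gamma$. Part (i) follows from $|g|\geq\delta^{l}$.

For (ii), let $\alpha_i$ and $\beta_j$ be the roots of $g_1$ and
$g_2$, listed with multiplicity. Fix $u\in U$ which is not a root,
and put
$$
\xi_i=-\log(2|u-\alpha_i|),\quad \eta_j=-\log(2|u-\beta_j|),\quad
s=-\log(2\delta(u)).
$$
All $\xi_i$ and $\eta_j$ lie in $(0,s]$. So the number $t$ defined by
$$
nst=\min\Bigl(\sum\xi_i,\ \sum\eta_j\Bigr)
$$
lies in $(0,\nu/n]$. The triangle inequality gives
$|\alpha_i-\beta_j|\leq e^{-\min(\xi_i,\eta_j)}$. Since
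$R=\prod(\alpha_i-\beta_j)$, we get
$$
-\log|R|\ \geq\ \sum_{i,j}\min(\xi_i,\eta_j)\ \geq\
\sum_{i,j}\frac{\xi_i\eta_j}{s}\ \geq\ n^2st^2\ \geq\
\kappa n^2(st-s).
$$
Therefore
$$
\max(|g_1(u)|,|g_2(u)|)^{-1/n}\leq2^{\nu/n}e^{st}\leq
\frac{2^{\nu/n}}{2\delta(u)}\,|R|^{-1/(\kappa n^2)} .
$$
It remains to raise this to the power $2\theta$ and integrate. Q.E.D.

\subsection{Proof of Proposition 3}

Choose analytic coordinates $(y,u,v,w)$ on $V_0$ centred at $b$, with
$w=(w_1,\dots,w_{M-4})$ and $E=\{y=0\}$. Make a general linear change
of $(u,v,w)$. The $u$-axis and the $(u,v)$-plane $P$ are then a
general line and a general plane through $b$ in $E$. So local
intersection numbers in $E$ with the $u$-axis compute the
multiplicities at $b$ of the divisors $D_i^0|_E$ and $Z_E$. Likewise
$P$ computes the multiplicity of $(Z^0\bullet E)$.

Since $b\notin S$, the preparation theorem provides local equations
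$g_1,g_2$ of $D_1^0,D_2^0$ which are Weierstrass polynomials in $u$
of degree at most $\nu$. (If $b\notin D_i^0$, then $g_i=1$.) For
small $(y,v,w)$ their roots lie in $U$.

To prove (\ref{lc}), it suffices to show that for every $0<\theta<1$
the function
$$
\Psi=|y|^{-2\theta\lambda}\max(|g_1|,|g_2|)^{-2\theta/n}
$$
is integrable near $b$. This is the usual analytic criterion,
obtained by a change of variables on a log resolution
[Ko, Sec.~3].

(i) Here $\lambda=1$ and $\deg g_1\leq n$. By Lemma~4\,(i), the
integral of $\Psi$ over $u$ is at most
$\mathrm{const}\cdot|y|^{-2\theta}$, which is integrable.

(ii) Here $\lambda=\frac\nu n-1$. Let $R(y,v,w)$ be the resultant of
$g_1$ and $g_2$ with respect to $u$. It is not identically zero,
since $D_1^0$ and $D_2^0$ have no common component. Let $p$ be the
projection which forgets $u$. It is finite and flat on $\{g_1=0\}$,
with no point other than $b$ over the origin, and $R$ is the norm of
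$g_2$. The divisor of a norm is the direct image of the divisor
[F, Sec.~1.4], so as germs
$$
\operatorname{div}R=p_*(D_1^0\bullet D_2^0)=p_*Z_E+p_*Z^0 .
$$
The first summand is $d\cdot\{y=0\}$, where $d$ is the intersection
number of $Z_E$ with the $u$-axis in $E$. By (\ref{degree}),
\begin{equation}\label{vertical}
d=\mult_bZ_E\leq\deg Z_E\leq m-\nu^2 .
\end{equation}
Thus $R=y^dr$, where $\operatorname{div}r=p_*Z^0$. The preimage of
the $v$-axis under $p$ is $P$. By the projection formula, the order
of vanishing of $r$ on the $v$-axis is
$$
(Z^0\cdot P)_b=\mult_b(Z^0\bullet E)\leq m\leq\kappa n^2 .
$$
So, up to a unit, $r$ is a Weierstrass polynomial in $v$ of degree at
most $\kappa n^2$.

Now integrate over a small polydisc, first in $u$ by Lemma~4\,(ii),
and then in $v$ by Lemma~4\,(i) with $l=\kappa n^2$. Putting
$\sigma=\lambda+d/(\kappa n^2)$, we obtain for $y\neq0$
$$
\int_v\int_u\Psi\ \leq\
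\mathrm{const}\cdot|y|^{-2\theta\sigma}
\int_v|r|^{-2\theta/(\kappa n^2)}\ \leq\
\mathrm{const}\cdot|y|^{-2\theta\sigma},
$$
with constants independent of $y$ and $w$. By (\ref{kappa}) at
$t=\nu/n$ and by (\ref{vertical}),
$$
\sigma=\Bigl(\frac\nu n-1\Bigr)+\frac{d}{\kappa n^2}
\leq\frac{\nu^2+d}{\kappa n^2}\leq\frac{m}{\kappa n^2}\leq1 .
$$
Hence $\Psi$ is integrable near $b$. This proves Proposition~3, and
with it Proposition~1 and the theorem. Q.E.D.

\section*{References}
\setlength{\parindent}{0pt}

[C] Corti A., Singularities of linear systems and 3-fold birational
geometry. In: ``Explicit Birational Geometry of 3-folds'', CUP 2000,
259--312.

[CCO] Chang C.-K., Chen J.-J. and Okada T., Local inequalities for
$cD$ and $cE$ singularities, arXiv:2608.28372.

[dF1] de Fernex T., Birational rigidity of singular Fano
hypersurfaces, arXiv:1208.6073.

[dF2] de Fernex T., Birational rigidity and K-stability of Fano
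hypersurfaces with ordinary double points, arXiv:2111.09911.

[dFEM] de Fernex T., Ein L. and Musta\c t\u a M., Bounds for log
canonical thresholds with applications to birational rigidity.
Math. Res. Lett. {\bf 10} (2003), 219--236.

[DP] Demailly J.-P. and Pham H.H., A sharp lower bound for the log
canonical threshold. Acta Math. {\bf 212} (2014), 1--9.

[F] Fulton W., Intersection Theory, 2nd ed., Springer 1998.

[G] Grothendieck A., Cohomologie locale des faisceaux coh\'erents et
th\'eor\`emes de Lefschetz locaux et globaux (SGA 2), North-Holland
1968.

[IM] Iskovskikh V.A. and Manin Yu.I., Three-dimensional quartics and
counterexamples to the L\"uroth problem. Math. USSR Sb. {\bf 15}
(1971), 141--166.

[Ka] Kawakita M., Inversion of adjunction on log canonicity.
Invent. Math. {\bf 167} (2007), 129--133.

[Ko] Koll\'ar J., Singularities of pairs. In: ``Algebraic Geometry,
Santa Cruz 1995'', Proc. Sympos. Pure Math. {\bf 62}, Part 1,
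AMS 1997, 221--287.

[KOPP] Krylov I., Okada T., Paemurru E. and Park J.,
$2n^2$-inequality for $cA_1$ points and applications to birational
rigidity. Compositio Math. {\bf 160} (2024), no.~7; arXiv:2205.12743.

[LZ] Liu Y. and Zhuang Z., Birational superrigidity and K-stability
of singular Fano complete intersections, arXiv:1803.08871.

[MM] Matsumura H. and Monsky P., On the automorphisms of
hypersurfaces. J. Math. Kyoto Univ. {\bf 3} (1964), 347--361.

[P1] Pukhlikov A.V., Birational automorphisms of a three-dimensional
quartic with an elementary singularity. Math. USSR Sb. {\bf 63}
(1989), 457--482.

[P2] Pukhlikov A.V., Birational automorphisms of Fano hypersurfaces.
Invent. Math. {\bf 134} (1998), 401--426.

[P3] Pukhlikov A.V., Essentials of the method of maximal
singularities. In: ``Explicit Birational Geometry of 3-folds'',
CUP 2000, 73--100.

[P4] Pukhlikov A.V., Birationally rigid Fano hypersurfaces with
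isolated singularities. Sb. Math. {\bf 193} (2002), 445--471;
arXiv:math/0106110.

[P5] Pukhlikov A.V., Birationally rigid Fano hypersurfaces.
Izv. Math. {\bf 66} (2002), 1243--1269.

[P6] Pukhlikov A.V., The $4n^2$-inequality for complete intersection
singularities. Arnold Math. J. {\bf 3} (2017), 187--196.

[PS] Phong D.H. and Sturm J., Algebraic estimates, stability of local
zeta functions, and uniform estimates for distribution functions.
Ann. of Math. {\bf 152} (2000), 277--329.

\end{document}
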